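\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\ty}{\widetilde{y}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\Xt}{X_{\triangle}}
\newcommand{\Xts}{X_{\triangle\square}}
\newcommand{\Ev}{2\mathbb{Z}_{\ge 0}}

\begin{document}

\title[Weakly modular graphs and flips of walks]
{Weakly Modular Graphs and Flips of Walks:\\
a Short Proof of the Local-to-Global Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalopin, Chepoi, Hirai, and Osajda proved that the universal cover of the
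triangle-square complex of a locally weakly modular graph has a weakly modular
$1$--skeleton. We give a short proof of this theorem for arbitrary graphs. It
replaces the level-by-level construction of the cover by one induction on the
length of walks. Their local-to-global theorem for Helly graphs, originally
obtained by a second construction of the same kind, is then deduced from the
first theorem by passing to the vertex-clique incidence graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Avant-propos}
Median, modular, bridged, Helly, and dual polar graphs all belong to the class
of \emph{weakly modular graphs} \cite{BaCh,Ch89}. This class is defined by two
requirements on distances, the triangle and quadrangle conditions, which are
imposed at all scales. The central local-to-global theorem of the memoir of
Chalopin, Chepoi, Hirai, and Osajda \cite[Theorem 3.1]{CCHO} says that the
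smallest nontrivial scale is enough, provided that the graph becomes simply
connected when its triangles and squares are filled. The purpose of this note is
to give a short and self-contained proof of that theorem.

\subsection{Motivation}

\subsubsection*{Local-to-global theorems}
Results of Cartan--Hadamard type were known earlier for median and bridged graphs
\cite{Ch00} and for bucolic graphs \cite{BCCGO}. There are also versions for
injective and for median metric spaces \cite{Mie,Bow}. The theorem of \cite{CCHO}
has been applied to buildings and Garside structures \cite{Mun,HaHu}, to
distributed recognition of graph classes \cite{ChChKo}, and to magnitude homology
\cite{MNST}. Its companion for Helly graphs \cite[Theorem 3.5]{CCHO} is a basic
tool in the theory of Helly groups \cite{CCGHO,HuOs}.

\subsubsection*{The original proofs}
Following \cite{BCCGO}, the authors of \cite{CCHO} build the universal cover one
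sphere at a time, maintaining five properties. Most of the work goes into showing
that the resulting map is a covering. Local injectivity, the lifting of
triangles, and the lifting of squares each require a case analysis according to
the levels of the vertices involved. For Helly graphs the construction is carried
out again with different gluing rules, and is combined with transfinite
inductions. We know of no other proof of either theorem.

\subsection{Main results}
We take the universal cover as given and study walks, which are allowed to stay
at a vertex. A \emph{flip} changes one inner vertex of a walk, and so preserves
its length. The whole difficulty lies in Proposition~\ref{p:key}, which compares
the possible last steps of walks related by flips. It implies that homotopic
walks of equal length are related by flips, and its two cases then become the
triangle and quadrangle conditions in the cover. No covering map has to be
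verified. This proves Theorem~\ref{t:wm}. To obtain the Helly theorem
(Theorem~\ref{t:helly}), we observe that the vertex-clique incidence graph of a
clique-Helly graph is locally weakly modular. Apart from elementary facts on
fundamental groups and covering spaces, the proofs use no outside results.

Several ideas come from earlier work. Flips generate the discrete homotopy of
Barcelo, Kramer, Laubenbacher, and Weaver \cite{BKLW}, and Lemma~\ref{l:homotopy}
is a form of their description of the discrete fundamental group. The scheme of
Proposition~\ref{p:key}, an induction on length combined with an induction along
a chain of moves, is that of Garside's cancellation argument for positive braids
\cite{Gar}; compare Dehornoy's cube condition \cite{Deh}. The local quadrangle
condition enters there in the same way as in the transitivity lemma of
\cite[Section 3.2]{CCHO}. The passage between Helly graphs and bipartite graphs is
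due to Bandelt, Farber, and Hell \cite{BFH}. Proposition~\ref{p:bip} extends to
infinite graphs a known criterion for bipartite Helly graphs (see \cite{BDS} and
\cite[Lemma 27]{BCCV}). Its proof adapts the domination argument of Bandelt and
Pesch \cite{BaPe} and Polat's reduction of radii, as they are used in
\cite[Section 3.3]{CCHO}.

\section{Preliminaries}

\subsection{Graphs}
Graphs are simple, nonempty, and connected, with no restriction on cardinality or
degrees. We denote by $d$ the graph distance, by $N(x)$ the set of neighbors of
$x$, and by $B_r(x)$ the ball of radius $r$ around $x$. We write $x\simeq y$ if
$x$ and $y$ are \emph{equal or adjacent}. A \emph{square} is an induced
$4$--cycle.

A graph is \emph{(finitely) Helly} if every nonempty (finite) family of pairwise
intersecting balls has a common vertex. It is \emph{(finitely) clique-Helly} if
the same is true of maximal cliques. In a statement or proof, the parenthetical
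words are to be either all kept or all omitted.

\subsection{Complexes}
The \emph{triangle complex} $\Xt(G)$ is obtained from a graph $G$ by attaching a
$2$--cell along each triangle. Attaching also a $2$--cell along each square gives
the \emph{triangle-square complex} $\Xts(G)$.

A \emph{walk} of length $n$ is a sequence of vertices $(x_0,\ldots,x_n)$ with
$x_{i-1}\simeq x_i$ for all $i$; its \emph{end} is $x_n$. A step with
$x_{i-1}=x_i$ is a \emph{pause}. Homotopies of walks always fix the endpoints. We
use two standard facts \cite[Sections 1.2 and 1.3]{Hat}. First, homotopy of walks
in $\Xts(G)$ is generated by the following moves and their inverses: deleting a
pause, replacing $(x,y,x)$ by $(x)$, replacing $(x,y,z)$ by $(x,z)$ across a
triangle, and replacing $(x,y,z)$ by $(x,y',z)$ across a square. Second, given a
vertex $\tv$ of the universal cover lying over $v$, every walk from $v$ has a
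unique lift from $\tv$, and two lifts have the same end exactly when the walks are
homotopic.

\subsection{Weakly modular graphs}

\begin{definition}
A graph is \emph{weakly modular} if the following conditions hold for all $k\ge2$
and all vertices $v,x,x'$ with $d(v,x)=d(v,x')=k$.
\begin{itemize}
\item \emph{Triangle condition} (TC): if $d(x,x')=1$, then $x$ and $x'$ have a
common neighbor at distance $k-1$ from $v$.
\item \emph{Quadrangle condition} (QC): if $d(x,x')=2$ and some common neighbor
of $x$ and $x'$ is at distance $k+1$ from $v$, then another one is at distance
$k-1$ from $v$.
\end{itemize}
A graph is \emph{locally weakly modular} if (TC) and (QC) hold for $k=2$.
\end{definition}

The conditions are trivially true for $k=1$. Thus weak modularity can be restated
as follows.
\begin{itemize}
\item[(W)] If two distinct vertices at distance $k\ge 1$ from $v$ are adjacent,
or have a common neighbor at distance $k+1$ from $v$, then they have a common
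neighbor at distance $k-1$ from $v$.
\end{itemize}
The local conditions will be used in a form that includes the degenerate cases.

\begin{lemma}\label{l:local}
Let $t,x,x'$ be vertices of a locally weakly modular graph with $d(t,x)\le2$ and
$d(t,x')\le 2$. There is a vertex $y\simeq t,x,x'$ in each of the following
cases:
\begin{itemize}
\item[(a)] $x\simeq x'$;
\item[(b)] there is a vertex $z\simeq x,x'$ with $d(t,z)=3$.
\end{itemize}
\end{lemma}

\begin{proof}
To (a): If $t\simeq x$, take $y=x$, and if $t\simeq x'$, take $y=x'$. Otherwise
$d(t,x)=d(t,x')=2$. Then the assertion is clear if $x=x'$, and is (TC) if
$x\ne x'$.

To (b): Here $d(t,x)=d(t,x')=2$. By (a) we may assume that $d(x,x')=2$, and then
(QC) applies.
\end{proof}

\section{Local-to-Global Characterization}

\subsection{Main results}
The following are Theorems 3.1 and 3.5 of \cite{CCHO}. A qualification of the
second one is discussed in Section~\ref{s:note}.

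\begin{theorem}\label{t:wm}
If $G$ is locally weakly modular, then the $1$--skeleton $\tG$ of the universal
cover of $\Xts(G)$ is weakly modular. Moreover, a graph $G$ is weakly modular if
and only if it is locally weakly modular and $\Xts(G)$ is simply connected.
\end{theorem}

\begin{theorem}\label{t:helly}
If $G$ is (finitely) clique-Helly, then the $1$--skeleton $\tG$ of the universal
cover of $\Xt(G)$ is (finitely) Helly. Moreover, a graph $G$ is Helly if and only
if it is clique-Helly and $\Xt(G)$ is simply connected.
\end{theorem}

\subsection{Weakly modular graphs: proofs}
Let $G$ be locally weakly modular. We fix a vertex $v$ and consider only walks
starting at $v$. A \emph{flip} passes from a walk $(x_0,\ldots,x_n)$ to another
walk by changing one vertex $x_i$ with $0<i<n$. An \emph{$n$--class} is an
equivalence class of walks of length $n$ under flips. All walks of a class have
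the same end, which we call the end of the class.

Let $\alpha$ be an $n$--class and let $x$ be equal or adjacent to its end.
Appending $x$ to the walks of $\alpha$ gives walks lying in a single
$(n+1)$--class. We denote this class by $\alpha x$ and call $\alpha$ a
\emph{parent} of it. The only rule of computation we need is a single flip:
\begin{equation}\label{e:flip}
\alpha xz=\alpha yz\qquad\text{whenever both sides are defined.}
\end{equation}
Two classes are \emph{siblings} if they have a common parent. Siblings with the
same end are equal. A class is \emph{slack} if it has the same end as one of its
parents, that is, if it contains a walk whose last step is a pause. Otherwise it
is \emph{taut}.

\begin{lemma}\label{l:chain}
For $n\ge1$, any two parents of an $(n+1)$--class $\gamma$ are joined by a finite
sequence of parents of $\gamma$ in which consecutive terms are siblings.
\end{lemma}

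\begin{proof}
Each of the two parents contains a walk that extends to a walk of $\gamma$. Join
these two extensions by flips, and erase the last vertex of every walk in the
sequence. A flip of $x_i$ with $i<n$ does not change the class of the shortened
walk. A flip of $x_n$ keeps $(x_0,\ldots,x_{n-1})$, so it replaces that class by a
sibling.
\end{proof}

\begin{proposition}\label{p:key}
Let $n\ge1$, let $\alpha$ be an $n$--class, and let $\gamma=\alpha z$. Suppose
that $\alpha$ ends at $z$ or that $\gamma$ is taut. Then $\alpha$ is a sibling of
every parent of $\gamma$.
\end{proposition}

\begin{proof}
We use induction on $n$. All $1$--classes are siblings, so let $n\ge2$. Let
$\alpha',\alpha''$ be parents of $\gamma$ such that $\alpha'$ is a sibling of both
$\alpha$ and $\alpha''$. By Lemma~\ref{l:chain} it is enough to prove that
$\alpha$ and $\alpha''$ are siblings. Denote the ends of $\alpha,\alpha',\alpha''$
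by $x,x',x''$; thus $z\simeq x,x',x''$. Choose a common parent $\beta$ of
$\alpha,\alpha'$ and a common parent $\beta'$ of $\alpha',\alpha''$.

\smallskip
\emph{Step 1: we may assume that $\beta$ and $\beta'$ are siblings.}
Both are parents of $\alpha'$. If $\alpha'$ is taut, they are siblings by the
induction hypothesis. Otherwise $\alpha'=\delta x'$ for a class $\delta$ ending at
$x'$. Then $\gamma=\delta x'z=\delta zz$ is slack, and hence $x=z$. By the
induction hypothesis, $\delta$ is a sibling of both $\beta$ and $\beta'$. Writing
$\beta=\sigma w$ and $\delta=\sigma x'$, we get
\[
\alpha=\beta z=\sigma wz=\sigma x'z=\delta z .
\]
So $\delta$ is also a common parent of $\alpha$ and $\alpha'$, and we replace
$\beta$ by $\delta$.

\smallskip
\emph{Step 2: a common parent of $\alpha$ and $\alpha''$.}
Write $\beta=\tau u$ and $\beta'=\tau u'$, and let $t$ be the end of $\tau$. Then
$\alpha=\tau ux$ and $\alpha''=\tau u'x''$, so $d(t,x)\le2$ and $d(t,x'')\le2$. It
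suffices to find a vertex $y\simeq t,x,x''$, since \eqref{e:flip} then gives
$\alpha=\tau yx$ and $\alpha''=\tau yx''$.

If $x=z$, then $x\simeq x''$, and Lemma~\ref{l:local}(a) provides $y$. Otherwise
$\gamma$ is taut. If we had $d(t,z)\le2$, then Lemma~\ref{l:local}(a) would give a
vertex $s\simeq t,x,z$, and
\[
\gamma=\tau uxz=\tau sxz=\tau szz
\]
would be slack. Hence $d(t,z)=3$, and Lemma~\ref{l:local}(b) provides $y$.
\end{proof}

\begin{lemma}\label{l:homotopy}
Two walks of the same length are homotopic in $\Xts(G)$ if and only if they lie
in the same class.
\end{lemma}

\begin{proof}
A closed walk of length at most $4$ is null-homotopic, because a $4$--cycle with a
chord bounds two triangles. So flips preserve the homotopy class.

Conversely, write $P\approx Q$ if the walks $P$ and $Q$ fall into the same class
after suitable numbers of pauses are appended to each. This is an equivalence
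relation. The flip $(x,x,y)\mapsto(x,y,y)$ moves a pause one step toward the end,
so inserting or deleting a pause anywhere preserves the $\approx$--class. Each of
the other generating moves of homotopy is a flip, possibly followed by deletion of
pauses. Therefore homotopic walks satisfy $P\approx Q$.

If $P$ and $Q$ have the same length, then the same number of pauses was appended
to both. These pauses can be cancelled one at a time. Indeed, let
$\alpha z=\alpha'z$, where $\alpha$ and $\alpha'$ are $n$--classes ending at $z$.
For $n\ge1$ they are siblings by Proposition~\ref{p:key}, hence equal, and for
$n=0$ there is only one class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wm}]
Let $\tv$ be any vertex of $\tG$, and take its image in $G$ as $v$. For
$\tx\in B_n(\tv)$, Lemma~\ref{l:homotopy} shows that the walks of length $n$ from
$\tv$ to $\tx$ project onto exactly one $n$--class, which we denote by $[\tx]_n$.
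Every $n$--class arises in this way from a unique $\tx$. The parents of
$[\tz]_{n+1}$ are the classes $[\tx]_n$ with $\tx\in B_n(\tv)$ and $\tx\simeq\tz$.
Adjacent vertices of $\tG$ have different images in $G$, so $[\tz]_{n+1}$ is taut
when $d(\tv,\tz)=n+1$.

Now let $\tx,\tx'$ be distinct vertices at distance $n\ge1$ from $\tv$.
\begin{itemize}
\item If they are adjacent, then $[\tx]_n$ and $[\tx']_n$ are parents of
$[\tx]_{n+1}$, which has the same end as $[\tx]_n$.
\item If they have a common neighbor $\tz$ at distance $n+1$ from $\tv$, then
$[\tx]_n$ and $[\tx']_n$ are parents of the taut class $[\tz]_{n+1}$.
\end{itemize}
In both cases Proposition~\ref{p:key} gives a common parent $[\ty]_{n-1}$ of
$[\tx]_n$ and $[\tx']_n$. Then $\ty$ is a common neighbor of $\tx$ and $\tx'$ at
distance $n-1$ from $\tv$. Thus $\tG$ satisfies (W). If $\Xts(G)$ is simply
connected, then $\tG=G$.

It remains to recall the standard argument (compare \cite[Lemma 5.5]{BCCGO}) that
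$\Xts(G)$ is simply connected when $G$ is weakly modular. First, any two shortest
paths from $v$ to a vertex $z$ are homotopic, by induction on $d(v,z)$. This is
immediate if their penultimate vertices $x,x'$ coincide. If not, (W) gives a common
neighbor $t$ of $x,x'$ closer to $v$. By induction the two paths are homotopic to
$Ptxz$ and $Ptx'z$, where $Pt$ is a shortest path to $t$, and these differ by a
flip.

Next, let $Q$ be a shortest path from $v$ to $x$, and let $y$ be a neighbor of
$x$. Then $Qy$ is homotopic to a shortest path. If $y$ is farther from $v$ than
$x$, it is already one. If $y$ is closer, reroute $Q$ through $y$ and cancel
$(y,x,y)$. If the distances are equal, reroute $Q$ through a common neighbor $t$
given by (W) and replace $(t,x,y)$ by $(t,y)$. By induction on length, every walk
from $v$ is homotopic to a shortest path. In particular, closed walks are
null-homotopic.
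\end{proof}

\subsection{Helly and clique-Helly graphs: proofs}
We will apply Theorem~\ref{t:wm} to a bipartite graph with the following property.
\begin{itemize}
\item[(N)] Every nonempty (finite) family of pairwise intersecting neighborhoods
$N(x)$ has a common vertex.
\end{itemize}
Until the end of the proof of Proposition~\ref{p:bip}, $H$ is a bipartite weakly
modular graph that has at least one edge and satisfies (N).

\begin{lemma}\label{l:closer}
If $d(a,b)<d(a,x)+d(x,b)$ in $H$, then some neighbor of $x$ is closer than $x$ to
both $a$ and $b$.
\end{lemma}

\begin{proof}
Along a shortest path $(x=x_0,\ldots,x_m=b)$, the distance to $a$ changes by
$\pm1$ at each step, and by assumption it does not always increase. Choose the path
so that the first decrease, from $x_i$ to $x_{i+1}$, comes as early as possible.
If $i\ge1$, then (W) lets us replace $x_i$ by a common neighbor of $x_{i-1}$ and
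$x_{i+1}$ closer to $a$, producing an earlier decrease. So $i=0$, and $x_1$ is the
required vertex.
\end{proof}

\begin{lemma}\label{l:dom}
Let $d(a,x)=k\ge2$ in $H$, and let $S$ be a nonempty (finite) set of neighbors of
$x$ at distance $k-1$ from $a$. Then the vertices of $S$ have a common neighbor at
distance $k-2$ from $a$.
\end{lemma}

\begin{proof}
For $k=2$ take $a$. Let $k\ge3$ and fix $w_0\in S$. For each $w\in S$ choose a
common neighbor $s_w$ of $w_0$ and $w$ at distance $k-2$ from $a$, using (W) if
$w\ne w_0$. By induction on $k$, applied to $w_0$, the vertices $s_w$ have a common
neighbor $q$ at distance $k-3$ from $a$. The sets $N(q)$ and $N(w)$, $w\in S$,
meet pairwise in $x$ or in some $s_w$. The common vertex given by (N) is as
required.
\end{proof}

Call a family $(a_i,r_i)_{i\in I}$ of vertices and nonnegative integers
\emph{compatible} if $r_i+r_j-d(a_i,a_j)\in\Ev$ for all $i,j\in I$.

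\begin{proposition}\label{p:bip}
For every nonempty (finite) compatible family in $H$ there is a vertex $y$ with
$r_i-d(a_i,y)\in\Ev$ for all $i\in I$.
\end{proposition}

\begin{proof}
We use induction on the smallest radius, say $r_0$. If $r_0=0$, take $y=a_0$.

Let $r_0=1$ and put $x=a_0$. Let $J$ be the set of indices $i$ with
$d(a_i,x)=r_i+1$. For $i\notin J$ we have $r_i-1-d(a_i,x)\in\Ev$, so every
neighbor of $x$ satisfies the $i$th requirement. For $i,j\in J$, possibly equal,
Lemma~\ref{l:closer} gives a neighbor $w_{ij}=w_{ji}$ of $x$ that is closer than
$x$ to both $a_i$ and $a_j$. For $i\in J$, Lemma~\ref{l:dom} gives a vertex $t_i$
adjacent to all $w_{ij}$, $j\in J$, with $d(a_i,t_i)=r_i-1$. The sets $N(x)$ and
$N(t_i)$, $i\in J$, meet pairwise, so they have a common vertex $y$. It satisfies
$d(a_i,y)=r_i$ for all $i\in J$, as required.

Let $r_0\ge2$. Decrease $r_0$ by one and increase all other radii by one. The new
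family is compatible, so the induction hypothesis gives a vertex $y'$ for it.
Adding the pair $(y',1)$ to the original family yields a compatible family whose
smallest radius is $1$, and the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:helly}]
Let $G$ be (finitely) clique-Helly. Since triangles lift, the covering map
$p\colon\tG\to G$ restricts to an isomorphism between the subgraphs induced by
$B_1(\tx)$ and $B_1(p(\tx))$, for every $\tx$. Hence the universal cover is
$\Xt(\tG)$, and $p$ sends maximal cliques onto maximal cliques. Consider a (finite)
family of pairwise intersecting maximal cliques $\tK_i$ of $\tG$. Their images have
a common vertex $y$; let $\ty_i\in\tK_i$ lie over $y$. If $\tx\in\tK_i\cap\tK_j$,
then $\ty_i,\ty_j\in B_1(\tx)$, so $\ty_i=\ty_j$. Thus $\tG$ is (finitely)
clique-Helly, and we may assume from now on that $\Xt(G)$ is simply connected.

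Let $H$ be the bipartite graph whose vertices are the vertices and the maximal
cliques of $G$, each clique being adjacent to its elements. Then
$d_H(x,y)=2d_G(x,y)$ for vertices $x,y$ of $G$. The graph $H$ satisfies (N). For
neighborhoods of cliques, this is the clique-Helly property. For neighborhoods of
vertices of $G$, it says that every clique lies in a maximal one, which holds by
Zorn's lemma. By (N), any three vertices of $H$ at pairwise distance $2$ have a
common neighbor, which gives (QC) for $k=2$. As (TC) is vacuous in a bipartite
graph, $H$ is locally weakly modular.

Send each edge $xy$ of $G$ to a path $(x,K,y)$ of $H$, where $K$ is a maximal
clique containing $x$ and $y$. Two choices of $K$ differ by a square of $H$, so the
homotopy class of this path in $\Xts(H)$ is well defined. Using the same $K$ for
all three edges of a triangle, we see that its boundary is sent to a null-homotopic
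path. We obtain a homomorphism $\pi_1(\Xt(G))\to\pi_1(\Xts(H))$. It is onto,
because a closed path of $H$ based at a vertex of $G$ is a concatenation of paths
$(x,K,y)$ with $x\simeq y$ in $G$. So $\Xts(H)$ is simply connected, and $H$ is
weakly modular by Theorem~\ref{t:wm}.

If $B_{r_i}(a_i)$, $i\in I$, is a (finite) family of pairwise intersecting balls of
$G$, then $(a_i,2r_i)_{i\in I}$ is compatible in $H$. The vertex $y$ given by
Proposition~\ref{p:bip} is at even distance from the $a_i$, so it is a vertex of
$G$, and it lies in all the balls. This proves the first assertion and the ``if''
part of the second.

Conversely, let $G$ be Helly. Given pairwise intersecting maximal cliques, the unit
balls centered at all their vertices meet pairwise. A common vertex of these balls
belongs to each of the cliques by maximality, so $G$ is clique-Helly. The Helly
property for $B_1(x),B_1(x'),B_{k-1}(v)$ gives (W), so $\Xts(G)$ is simply
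connected by Theorem~\ref{t:wm}. Finally, the unit balls around the four vertices
of a square have a common vertex, so every square is filled by four triangles.
Hence $\Xt(G)$ is simply connected.
\end{proof}

\subsection{A note on finitely Helly graphs}\label{s:note}
The equivalence in \cite[Theorem 3.5]{CCHO} is also stated with ``finitely'' on
both sides. Its ``if'' part is contained in Theorem~\ref{t:helly}. Its ``only if''
part follows from the last paragraph above when all cliques are finite. That
direction can fail in the presence of infinite cliques, which is why it is omitted
from Theorem~\ref{t:helly}.

\begin{example}
Start with a triangle $c_1c_2c_3$. For $i=1,2,3$, add new vertices
$a_{i,1},a_{i,2},\ldots$ forming a clique $K_i$ together with the two vertices
$c_j$, $j\ne i$. Then add pairwise adjacent vertices $z_1,z_2,\ldots$, and join
$z_n$ to $c_1,c_2,c_3$ and to all $a_{i,m}$ with $m\le n$. Every finite set of
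vertices lies in $B_1(z_n)$ for large $n$, so the graph is finitely Helly. However,
$K_1,K_2,K_3$ are maximal cliques that meet pairwise and have no common vertex.
\end{example}

\begin{thebibliography}{CCGHO}

\bibitem[BaCh]{BaCh} H.-J. Bandelt and V. Chepoi, \emph{A Helly theorem in weakly
modular space}, Discrete Math. \textbf{160} (1996), 25--39.

\bibitem[BDS]{BDS} H.-J. Bandelt, A. D\"ahlmann, and H. Sch\"utte, \emph{Absolute
retracts of bipartite graphs}, Discrete Appl. Math. \textbf{16} (1987), 191--215.

\bibitem[BFH]{BFH} H.-J. Bandelt, M. Farber, and P. Hell, \emph{Absolute reflexive
retracts and absolute bipartite retracts}, Discrete Appl. Math. \textbf{44} (1993),
9--20.

\bibitem[BaPe]{BaPe} H.-J. Bandelt and E. Pesch, \emph{Dismantling absolute
retracts of reflexive graphs}, European J. Combin. \textbf{10} (1989), 211--220.

\bibitem[BKLW]{BKLW} H. Barcelo, X. Kramer, R. Laubenbacher, and C. Weaver,
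\emph{Foundations of a connectivity theory for simplicial complexes}, Adv. in Appl.
Math. \textbf{26} (2001), 97--128.

\bibitem[BCCV]{BCCV} L. B\'en\'eteau, J. Chalopin, V. Chepoi, and Y. Vax\`es,
\emph{ABC(T)-graphs: an axiomatic characterization of the median procedure in
graphs with connected and $G^2$-connected medians}, arXiv:2206.03587.

\bibitem[Bow]{Bow} B. H. Bowditch, \emph{A Cartan--Hadamard theorem for median
metric spaces}, preprint, University of Warwick.

\bibitem[BCCGO]{BCCGO} B. Bre\v{s}ar, J. Chalopin, V. Chepoi, T. Gologranc, and
D. Osajda, \emph{Bucolic complexes}, Adv. Math. \textbf{243} (2013), 127--167.

\bibitem[CCGHO]{CCGHO} J. Chalopin, V. Chepoi, A. Genevois, H. Hirai, and
D. Osajda, \emph{Helly groups}, Geom. Topol. \textbf{29} (2025), 1--70.

\bibitem[CCHO]{CCHO} J. Chalopin, V. Chepoi, H. Hirai, and D. Osajda, \emph{Weakly
modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. \textbf{268}
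(2020), no.~1309; arXiv:1409.3892.

\bibitem[CCK]{ChChKo} J. Chalopin, V. Chepoi, and M. Kokkou, \emph{Distance-based
certification for leader election in meshed graphs and local recognition of their
subclasses}, arXiv:2602.12894.

\bibitem[Ch89]{Ch89} V. Chepoi, \emph{Classification of graphs by means of metric
triangles} (in Russian), Metody Diskret. Analiz. \textbf{49} (1989), 75--93.

\bibitem[Ch00]{Ch00} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in
Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[Deh]{Deh} P. Dehornoy, \emph{Complete positive group presentations},
J. Algebra \textbf{268} (2003), 156--197.

\bibitem[Gar]{Gar} F. A. Garside, \emph{The braid group and other groups}, Quart.
J. Math. Oxford Ser. (2) \textbf{20} (1969), 235--254.

\bibitem[HaHu]{HaHu} T. Haettel and J. Huang, \emph{Lattices, Garside structures
and weakly modular graphs}, arXiv:2211.03257.

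\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University
Press, 2002.

\bibitem[HuOs]{HuOs} J. Huang and D. Osajda, \emph{Helly meets Garside and Artin},
Invent. Math. \textbf{225} (2021), 395--426.

\bibitem[Mie]{Mie} B. Miesch, \emph{The Cartan--Hadamard theorem for metric spaces
with local geodesic bicombings}, Enseign. Math. \textbf{63} (2017), 233--247.

\bibitem[MNST]{MNST} R. Misawa, Y. Nishimura, T. Saito, and Y. Tanaka,
\emph{Combinatorial criteria for diagonality in magnitude homology},
arXiv:2611.36993.

\bibitem[Mun]{Mun} Z. Munro, \emph{Weak modularity and $\widetilde{A}_n$
buildings}, arXiv:1906.10259.

\end{thebibliography}

\end{document}
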